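\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Hb}{\overline{\mathcal H}}
\newcommand{\Effbar}{\overline{\operatorname{Eff}}}
\newcommand{\Sym}{\operatorname{Sym}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Isoperiodic foliations and Hurwitz spaces]{Isoperiodic foliations and the birational geometry of Hurwitz spaces}
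\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $g\geq2$ and $d\geq3$ we prove that the Hurwitz space $\Hb_{d,g}$ of admissible covers with unordered branch points has a non-polyhedral pseudo-effective cone, and so is not a Mori Dream Space. This follows from a criterion for families of stable curves with a section of the Jacobian, in which the moving curve comes from a transcendental foliation. The criterion also applies to $\Mb_{g,n}/S_n$ for all $g,n\geq2$.
\end{abstract}

\maketitle

\section{Introduction}

A simply branched cover of $\PP^1$ of degree $d$ and genus $g$ is determined, up to finitely many choices, by its $k=2g+2d-2$ branch points. The admissible covers of Harris and Mumford~\cite{HM} extend this description to the boundary and present the compactified Hurwitz space as a finite cover
$$\Hb_{d,g}\longrightarrow \Mb_{0,k}/S_k.$$
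Keel and McKernan~\cite{KM} showed that the effective cone of the target is simplicial and spanned by the boundary divisors. This settles the case $d=2$, where the map is an isomorphism of coarse spaces.

For $d\geq3$ there are further extremal divisors. Patel~\cite{Pat} showed that the Maroni and Casnati--Ekedahl divisors are, with one exception, rigid and extremal for $d\leq5$. Effective classes in higher degree were studied by van der Geer and Kouvidakis~\cite{vdGK}, Deopurkar and Patel~\cite{DP}, and Farkas~\cite{Far}. To our knowledge it has remained open whether finitely many classes generate the pseudo-effective cone.

More is known for pointed curves. Chen and Coskun~\cite{CC} proved that the cone of $\Mb_{1,n}$ is not polyhedral for $n\geq3$. Mullane~\cite{Mul20} did the same for $\Mb_{g,n}$ with $g,n\geq2$, and treated pointed hyperelliptic curves with Barros~\cite{BM}. For $\Mb_{0,n}$ the result is due to Castravet, Laface, Tevelev and Ugaglia~\cite{CLTU} for $n\geq10$, to Mullane~\cite{Mul25} for $n\geq8$, and to Braun~\cite{Bra} for $n=7$. Our starting point is~\cite{Mul25}. There, fixing the residues of a differential defines a rational fibration of $\Mb_{0,8}$ by complete curves, and the pseudo-effective classes orthogonal to a fibre span too small a space for the cone to be polyhedral. By the theorem of Keel and McKernan, this effect disappears when the labels of the points are forgotten.

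In genus zero the residues determine all absolute periods. In positive genus we fix the remaining periods as well, and obtain a foliation in place of a fibration. Let $\X$ be a smooth irreducible proper Deligne--Mumford stack over $\CC$ with projective coarse space. Suppose that it carries a family of stable curves of genus $g\geq2$ with smooth general member, and a rational section $s$ of the Jacobian. We call $(\X,s)$ a \emph{family with a section}. On the compact type locus, locally write the Jacobian as $\CC^g/(\ZZ^g+\tau\ZZ^g)$ and the section as $z=a+\tau b$ with $a,b\in\RR^g$. For $v\in\CC^g$ set
\begin{equation}\label{eq:Phi}
\Phi_v=(\tau v,a,b)\in\CC^g\times\RR^{2g}.
\end{equation}
The first entry records the periods of a holomorphic differential. If $s=\sum r_ip_i$, the other two record those of the differential with residues $r_i$ and imaginary periods. The kernel of $d\Phi_v$ is a complex subspace, and we call its largest complex codimension on a subvariety $V$ the \emph{rank} of $V$. It is at most $2g$.

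\begin{theorem}\label{thm:criterion}
Let $(\X,s)$ be a family with a section. Let $\Delta,\Delta'\subset\X$ be prime divisors and $V\subset\Delta\cap\Delta'$ an irreducible subvariety of codimension two in $\X$ that meets the compact type locus. Suppose that:
\begin{enumerate}
\item along $\Delta$ the Jacobian is a polarised product $E\times J'$, with $E$ an elliptic curve, and the $E$-component of $s$ is zero;
\item the induced decomposition along $V$ extends to a local branch of $\Delta'$, on which the $E$-component of $s$ is not identically zero;
\item $V$ has rank $2g-1$.
\end{enumerate}
Then $\Effbar(\X)$ is not polyhedral.
\end{theorem}

A cover $f:C\to\PP^1$ has a canonical point in its Jacobian, namely $dK_C-(2g-2)f^*\OO(1)$. Applying the criterion to this section decides polyhedrality for all of the spaces $\Hb_{d,g}$ of genus at least two.

\begin{theorem}\label{thm:Hurwitz}
Let $g,d\geq2$. Then $\Effbar(\Hb_{d,g})$ is polyhedral if and only if $d=2$.
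\end{theorem}

The same argument shows that, in contrast to genus zero, the theorem of~\cite{Mul20} survives forgetting the labels.

\begin{theorem}\label{thm:sym}
$\Effbar(\Mb_{g,n}/S_n)$ is not polyhedral for $g,n\geq2$.
\end{theorem}

\begin{corollary}\label{cor:MDS}
For $g\geq2$, $d\geq3$ and $n\geq2$, neither $\Hb_{d,g}$ nor $\Mb_{g,n}/S_n$ is a Mori Dream Space.
\end{corollary}

We outline the proof of Theorem~\ref{thm:criterion}. Let $\Theta$ be the pullback under $s$ of twice the theta class, and $\lambda_g$ the top Chern class of the Hodge bundle. The fibres of $\Phi_v$ need not be algebraic, but their average has class proportional to $\lambda_g\Theta^g$. Once cut down by ample divisors, $\lambda_g\Theta^{g-1}$ behaves like a fibred surface with fibre class $\Theta$, on which $\Delta$ is vertical. A determinant of theta functions shows that, were the cone polyhedral, $\Delta$ could be completed to a whole fibre by other divisors of $\X$. We identify these divisors by a local argument and show that they never form a whole fibre.

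Several ingredients come from elsewhere. The functions $(a,b)$ are the Betti coordinates of $s$, see~\cite{ACZ}. Their level sets were used on moduli of curves by Grushevsky and Krichever~\cite{GK}, and the positivity of the associated form by Hain~\cite{Hai}. The curvature of the Hodge bundle is used with $\lambda_g$ by Keel and Sadun~\cite{KS}. Our comparison of integrals with intersection numbers is in the spirit of~\cite{GV} and of~\cite{BBHJ}, where certain rings of Jacobi forms are shown not to be finitely generated. Lemma~\ref{lem:det} uses an interpolation determinant, as in transcendence theory.

We do not decide whether $\Effbar(\Mb_g)$ is polyhedral, since the Jacobian over $\mathcal M_g$ has no non-torsion section. We do show that the simplest possible description already fails in genus four.

\begin{theorem}\label{thm:four}
$\Effbar(\Mb_4)$ is not simplicial. In particular, it is not spanned by the Petri divisor and the boundary divisors.
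\end{theorem}

Section~\ref{sec:periods} contains the local analysis of $\Phi_v$, and \S\ref{sec:hodge} turns it into intersection theory. We prove the criterion in \S\ref{sec:split} and the remaining theorems in \S\ref{sec:eff}.

\section{Periods and isoperiodic foliations}\label{sec:periods}

Let $\mathcal U_g\to\mathcal A_g$ be the universal principally polarised abelian variety. Let $V$ be an irreducible variety or stack with a morphism to $\mathcal U_g$, that is, with a principally polarised abelian scheme and a section $s$. Locally the morphism lifts to a holomorphic map $(\tau,z)$ to the product of Siegel space and $\CC^g$. Differentiating $z=a+\tau b$ and its imaginary part gives
\begin{equation}\label{eq:betti}
da+\tau\,db=dz-(d\tau)b=2i\,(\operatorname{Im}\tau)\,\partial b.
\end{equation}
Hence $\ker d(a,b)$ and $\ker d\Phi_v$ are complex subspaces. At a given point, $\ker d(\tau v)$ is the kernel of the second fundamental form of the Hodge bundle applied to the differential with normalised periods $v$. The following notions are therefore independent of the lift.

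\begin{definition}
The \emph{rank} of $V$ is the largest complex codimension of $\ker d\Phi_v$, over all $v$ and all smooth points of $V$. We call $V$ \emph{split} if near a general point some lift satisfies
\begin{equation}\label{eq:split}
z_1=\tau_{12}=\dots=\tau_{1g}=0,
\end{equation}
and \emph{simply split} if in addition $V$ has rank $2g-1$.
\end{definition}

By real analyticity the rank is attained on a dense open set. It depends only on the closure of the image in $\mathcal U_g$, and is unchanged when $s$ is replaced by a non-zero multiple. Lifting to a resolution shows that it does not increase on passing to a subvariety.

Being split means mapping into the image of the finite morphism $\mathcal A_1\times\mathcal U_{g-1}\to\mathcal U_g$, so subvarieties of split varieties are split. Equations~\eqref{eq:split} give $a_1=b_1=0$, so a split variety has rank at most $2g-1$. On a simply split variety $d(a,b)$ has real rank $2g-2$. The only linear forms in $(a,b)$ that are constant on it are then the combinations of $a_1$ and $b_1$. Thus \emph{the splitting of a simply split variety is unique}.

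\begin{lemma}\label{lem:prop}
Let $V\subset D$ be irreducible, with $V$ simply split, and choose a lift satisfying~\eqref{eq:split} on $V$ near a general point. Then either $D$ has rank $2g$, or~\eqref{eq:split} holds on every branch of $D$ through this point. In the second case $D$ is simply split.
\end{lemma}

\begin{proof}
Replace a branch of $D$ by a resolution, and $V$ by a submanifold dominating it. For suitable $v$ and $x\in V$, the map
$$\Phi'=(\tau v,a_2,\dots,a_g,b_2,\dots,b_g)\in\RR^{4g-2}$$
is a submersion at $x$ on $V$, and hence also on $D$.

Suppose that $D$ does not have rank $2g$. Then $\ker d\Phi_v=\ker d\Phi'$ near $x$, so $a_1$ and $b_1$ are constant on the local fibres of $\Phi'$. Each of these fibres meets $V$. Hence $a_1=b_1=0$ near $x$, that is,
$$z_1=\sum_{i\geq2}\tau_{1i}b_i.$$
Applying $\bar\partial$ gives $\sum_{i\geq2}\tau_{1i}\,\bar\partial b_i=0$. By~\eqref{eq:betti} the common kernel of the forms $\partial b_i$ is $\ker d(a,b)$, which has complex codimension $g-1$. As $\partial b_1=0$, the forms $\partial b_2,\dots,\partial b_g$ are independent, and so are their conjugates. Therefore $\tau_{1i}=0$ for $i\geq2$, and $z_1=0$. These identities extend to the whole branch.
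\end{proof}

\begin{lemma}\label{lem:hyp}
For $h\geq1$, consider the family of smooth genus $h$ double covers of $\PP^1$ with a marked point $p$, and let $\bar p$ be the conjugate point. With the section $p-\bar p$, this family has rank $2h$.
\end{lemma}

\begin{proof}
For $h=1$ the family dominates $\mathcal U_1$. For $h\geq2$ its closure contains the locus where an arbitrary elliptic tail is attached at a ramification point of a pointed double cover of genus $h-1$. This locus is split, and by induction has rank $1+2(h-1)$. The whole family is not split, because the polarised Jacobian of a smooth curve is indecomposable. Now apply Lemma~\ref{lem:prop}.
\end{proof}

\section{Hodge classes and birational geometry}\label{sec:hodge}

Fix a family with a section $(\X,s)$ of dimension $N$, and an ample class $A$. We identify cycles on $\X$ with cycles with rational coefficients on its $\QQ$-factorial coarse space. The cone $\Effbar(\X)\subset N^1(\X)_\RR$ is the closure of the cone of effective divisors. It is \emph{polyhedral} if it is spanned by finitely many classes. Every pseudo-effective class is the sum of an effective $\RR$-divisor and a \emph{movable} class, meaning a class in the closed cone spanned by linear systems without fixed components. This is the divisorial Zariski decomposition~\cite[III.1]{Nak}, applied on a resolution and pushed forward.

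Let $U\subset\X$ be the compact type locus, $\partial\X$ its complement, and $\pi:J\to U$ the Jacobian. A rational section of an abelian scheme over a smooth base is regular~\cite[\S8.4]{BLR}, so $s$ defines a morphism $U\to\mathcal U_g$. The terms of \S\ref{sec:periods} thus apply to subvarieties that meet $U$.

Let $L$ be the symmetric line bundle on $J$, rigidified along the zero section, obtained by pulling back the Poincar\'e bundle by the polarisation. It has class twice the theta class, it is generated by global sections on each fibre, and $[n]^*L\cong L^{n^2}$. Let $\Theta$ be any extension of $c_1(s^*L)$ to $\X$. The canonical metric on $L$ is the one for which $[2]^*L\cong L^4$ is an isometry. Its curvature pulls back under $s$ to the \emph{Betti form} $\beta$, which is semipositive with kernel $\ker d(a,b)$, see~\cite{Hai}.

The Hodge bundle $\EE$ is nef~\cite{Kol} and satisfies $c(\EE)c(\EE^\vee)=1$~\cite{Mum83}. Write $\lambda=c_1(\EE)$ and $\lambda_g=c_g(\EE)$. The residue at a non-separating node gives a trivial quotient of $\EE$ on a finite cover, so $\lambda_g$ annihilates every cycle supported over $\partial\X$.

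\begin{proposition}\label{prop:pos}
Let $V\subset\X$ be irreducible of dimension $g+j+l$, with $j,l\geq0$. Then
$$\lambda_g\Theta^jA^l\cdot V\geq0.$$
The inequality is strict if and only if, for some $v$ and some smooth point of $V\cap U$, the map $d(\tau v)$ is surjective and $\ker d\Phi_v$ has complex codimension at least $g+j$.
\end{proposition}

\begin{proof}
We may assume that $V$ meets $U$. Choose a smooth projective variety $Y\to\X$, generically finite onto $V$, such that the preimage $Y^\circ$ of $U$ has normal crossings complement $\{\sigma=0\}$. Put $\chi=-\log\|\sigma\|^2$, scaled so that $\chi\geq1$. Choose an ample line bundle $H$ on $Y$ such that $\pi_*L\otimes H$ is globally generated on $Y^\circ$, with a K\"ahler curvature form $\omega\geq dd^c\chi$. Let $\eta$ be a semipositive form on $Y$ representing $A$, positive at a general point.

Let $\xi=c_1(\OO(1))$ on $\PP=\PP(\EE|_Y)$. It is nef, and $\xi^{2g-1}$ pushes forward to $\lambda_g$ because $c(\EE)c(\EE^\vee)=1$. Let $\alpha$ be the semipositive curvature form that the Hodge metric induces on $\OO(1)$ over $\PP^\circ=\PP|_{Y^\circ}$. We claim that
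\begin{equation}\label{eq:mass}
\lambda_g\Theta^jA^l\cdot Y=\int_{\PP^\circ}\alpha^{2g-1}\wedge\beta^j\wedge\eta^l.
\end{equation}

We use the following result~\cite[Proposition 1.6, Theorem 1.16]{BEGZ}. Let $T_1,\dots,T_n$ be closed positive $(1,1)$-currents on a compact K\"ahler $n$-fold, smooth outside a proper analytic set. Then their product has finite integral over the complement of that set. The integral does not increase if the $T_i$ are replaced by currents $T_i+dd^cu_i$ of the same kind with $u_i$ bounded above.

Call a smooth semipositive form on $\PP^\circ$ \emph{tame} if it equals $\eta_0+dd^cu$, where $\eta_0$ is smooth and closed on a smooth projective compactification dominating $\PP$, and $|u|=O(\chi)$. A tame form extends to a closed positive current, since $u-C\chi$ is bounded above for large $C$. If $\eta_i$ and $\eta_i'=\eta_i+dd^cu_i$ are tame and $|u_i|\leq\epsilon_i\chi+O(1)$, then
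\begin{equation}\label{eq:compare}
\int_{\PP^\circ}\bigwedge_i\eta_i'\leq\int_{\PP^\circ}\bigwedge_i(\eta_i+\epsilon_i\omega).
\end{equation}
Indeed $\eta_i'\leq\eta_i+\epsilon_i\omega+dd^c(u_i-\epsilon_i\chi)$, and $u_i-\epsilon_i\chi$ is bounded above.

The Hodge metric and a smooth metric on $\EE$ bound each other up to a power of $\chi$~\cite{Mum77}. So for each $\epsilon>0$, the form $\alpha+\epsilon\omega$ differs from a K\"ahler form of class $\xi+\epsilon H$ by $dd^cu$, with $|u|\leq\epsilon\chi+O(1)$. Apply~\eqref{eq:compare} in both directions and let $\epsilon\to0$. This gives
\begin{equation}\label{eq:alpha}
\int_{\PP^\circ}\alpha^{2g-1}\wedge\eta_1\wedge\dots\wedge\eta_{j+l}=\lambda_g\cdot[\eta_1]\cdots[\eta_{j+l}]
\end{equation}
for smooth closed semipositive forms $\eta_i$ on any smooth blow-up of $Y$ centred outside $Y^\circ$.

We approximate $\beta$ by Tate's method. Sections of $L\otimes H$ define a morphism $f:J|_{Y^\circ}\to\PP^r$. Let $\varphi$ be the logarithm of the ratio between the Fubini--Study metric on $L\otimes H$ and the product of the canonical metric with the metric of $H$. On a compactification of $J|_{Y^\circ}$ over $Y$ to which $f$ and $f\circ[2]$ extend, $\varphi\circ[2]-4\varphi$ is the logarithm of a smooth norm of a rational section of a line bundle. The zeros and poles of this section lie over $Y\setminus Y^\circ$, so $|\varphi\circ[2]-4\varphi|\leq C\chi$. Taking the supremum on each fibre gives $|\varphi|\leq C\chi$. Therefore
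$$\beta_n:=n^{-2}(f\circ ns)^*\omega_{FS}=\beta+n^{-2}\omega+dd^cu_n,\qquad|u_n|\leq Cn^{-2}\chi.$$
The form $\beta_n$ is smooth and semipositive on a blow-up of $Y$ centred outside $Y^\circ$. Its class is $\Theta+n^{-2}H$, up to a divisor over $\partial\X$.

Consider the two polynomials
$$I(t)=\int_{\PP^\circ}\alpha^{2g-1}\wedge(\beta+t\omega)^j\wedge\eta^l,\qquad I'(t)=\lambda_g(\Theta+tH)^jA^l\cdot Y.$$
By~\eqref{eq:compare} and~\eqref{eq:alpha}, we have $I(n^{-2})\leq I'((C+1)n^{-2})$ and $I'(n^{-2})\leq I((C+1)n^{-2})$. Letting $n\to\infty$ proves~\eqref{eq:mass}.

Finally, through the Hodge metric a point of $\PP^\circ$ determines a differential up to scale, say with normalised periods $v$. By Griffiths' curvature formula, $\alpha$ at this point is the sum of the Fubini--Study form on the fibre and a semipositive horizontal form with kernel $\ker d(\tau v)$. Where $\eta$ is positive, the integrand in~\eqref{eq:mass} is thus non-zero exactly when $d(\tau v)$ has rank $g$ and $\beta$ has rank at least $j$ on its kernel. This is the stated condition, and it is open.
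\end{proof}

From now on assume $N\geq2g+1$, and set
$$\Sigma=\lambda_g\Theta^{g-1}A^{N-2g-1},\qquad\langle D,D'\rangle=\Sigma\cdot D\cdot D'.$$
The components of $\partial\X$ lie in the radical of this pairing.

\begin{corollary}\label{cor:pair}
Suppose that $\X$ has rank $2g$.
\begin{enumerate}
\item If $W$ is irreducible of codimension two, then $\Sigma\cdot W\geq0$. If $W$ lies in a split divisor, the inequality is strict exactly when $W$ is simply split.
\item If $D$ is a prime divisor, then $\langle\Theta,D\rangle\geq0$, strictly so exactly when $D$ has rank $2g$.
\item $\langle\Theta,\Theta\rangle=0$, and the pairing is negative semidefinite on $\Theta^\perp$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{prop:pos} gives (1), (2), $\langle\Theta,\Theta\rangle=0$ and $\langle\Theta,A\rangle>0$. In the notation of its proof, with $V=\X$, the pairing is a positive multiple of
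$$\lim_{n\to\infty}\xi^{2g-1}[\beta_n]^{g-1}A^{N-2g-1}\cdot D\cdot D'.$$
The classes $\xi$, $[\beta_n]$ and $A$ are nef, so by the Hodge index theorem the pairing has at most one positive eigenvalue. Such a form is negative semidefinite on the orthogonal complement of an isotropic vector outside its radical.
\end{proof}

\section{Split divisors}\label{sec:split}

In this section we assume that $\X$ contains a simply split subvariety. The general Jacobian is indecomposable, so $\X$ has rank $2g$ by Lemma~\ref{lem:prop}.

\subsection{Theta determinants}
We first construct effective divisors that contain a split divisor with high multiplicity.

\begin{lemma}\label{lem:det}
Let $\Delta$ be a split prime divisor. For every integer $K>0$ there are $c\in\QQ$ and a $\QQ$-divisor $B$ supported on $\partial\X$ such that the class $c\Theta+\lambda-K\Delta+B$ is effective.
\end{lemma}

\begin{proof}
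The bundle $\mathcal F=\pi_*L^m$ on $U$ has rank $r=(2m)^g$ and rational first Chern class $-\frac r2\lambda$, by~\cite[Theorem I.5.1]{FC}. The multiples of $s$ are Zariski dense in the geometric generic fibre of $J$. Otherwise a non-zero multiple would lie in a proper abelian subvariety, and $d(a,b)$ could not have real rank $2g$. We can therefore choose integers $n_1,\dots,n_r$ such that the evaluation map
$$\mathcal F\longrightarrow\bigoplus_{i=1}^r(n_is)^*L^m$$
is generically an isomorphism. Its determinant cuts out an effective divisor on $U$ of class $(m\sum n_i^2)\Theta+\frac r2\lambda$.

Let $R$ be the strict henselisation at the generic point of $\Delta$, with uniformiser $t$. The special fibre of $J_R$ is $E\times J'$. Let $\mathcal I$ be the ideal of $\{0\}\times J'$ in $J_R$. The sheaf $\OO/\mathcal I^K$ is supported in dimension $g-1$, so $H^0(L^m\otimes\OO/\mathcal I^K)$ has length $O(m^{g-1})$. For large $m$ this is at most $r/2$. By the theory of elementary divisors, $\mathcal F_R$ then has a basis at least half of whose members are sections of $\mathcal I^KL^m$. Every $n_is$ pulls $\mathcal I$ back into $(t)$, so the determinant is divisible by $t^{Kr/2}$. Take the closure of its divisor in $\X$ and divide by $r/2$.
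\end{proof}

\subsection{Normal directions}
Let $D$ be a simply split prime divisor. Its unique splitting selects a branch of the unramified morphism $\mathcal A_1\times\mathcal A_{g-1}\to\mathcal A_g$, with ideal $(\tau_{12},\dots,\tau_{1g})$. Let $m_D>0$ be the order of this ideal along $D$. It is finite because the general Jacobian is indecomposable.

The conormal bundle of the branch is $\EE_1\otimes\EE'$, where $\EE_1$ and $\EE'$ are the Hodge bundles of the two factors. It is a direct summand of $\Sym^2\EE$. Taking the leading terms of the $\tau_{1i}$ thus defines non-zero homomorphisms
\begin{equation}\label{eq:normal}
\Sym^2\EE|_D\longrightarrow\EE_1\otimes\EE'\longrightarrow\OO(-m_DD)|_D
\end{equation}
at the generic point of $D$. On a suitable smooth projective $Y$, generically finite onto $D$, the composite defines a line bundle quotient $Q$ of $\Sym^2\EE|_Y$. In particular $Q$ is nef. Let $Q_D$ be the pushforward of $c_1(Q)$ to $\X$, divided by the degree of $Y\to D$.

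\begin{lemma}\label{lem:normal}
Let $D_1,\dots,D_r$ be distinct simply split prime divisors and $M=\sum m_{D_i}D_i$. Then for each $i$,
$$-\langle M,D_i\rangle\geq\Sigma\cdot Q_{D_i}\geq0.$$
The first inequality is strict if $D_i$ is the divisor $\Delta$ of Theorem~\ref{thm:criterion}.
\end{lemma}

\begin{proof}
The class $Q_{D_i}$ is a limit of effective cycles, so the second inequality follows from Corollary~\ref{cor:pair}(1). Regard~\eqref{eq:normal} as a rational homomorphism to $\OO(-M)|_{D_i}$. Then
$$-\langle M,D_i\rangle=\Sigma\cdot Q_{D_i}+\sum_We_W\,\Sigma\cdot W,$$
where $W$ runs over the prime divisors of $D_i$ and $\sum e_WW$ is the pushforward of the divisor of zeros and poles of this homomorphism, normalised like $Q_{D_i}$. Only simply split $W$ contribute, and these have $\Sigma\cdot W>0$.

Near a general point of such a $W$, choose a lift satisfying~\eqref{eq:split} on $W$. By Lemma~\ref{lem:prop} the same equations hold on every branch of every $D_j$ through this point. By uniqueness they give the splitting that defines $m_{D_j}$. Hence $\tau_{12},\dots,\tau_{1g}$ are divisible by a local equation of $M$, and $e_W\geq0$.

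In the situation of Theorem~\ref{thm:criterion}, take $W=V$. By hypothesis (2) and Lemma~\ref{lem:prop}, the divisor $\Delta'$ has rank $2g$, so it is none of the $D_j$. The functions $\tau_{12},\dots,\tau_{1g}$ vanish on a branch of $\Delta'$ containing $V$, and still do so after division by the equation of $M$. Thus $e_V>0$.
\end{proof}

\subsection{The criterion}
Polyhedrality forces equality in Lemma~\ref{lem:normal}.

\begin{proposition}\label{prop:fibre}
Let $N\geq2g+1$ and let $\Delta$ be a simply split prime divisor. If $\Effbar(\X)$ is polyhedral, there are distinct simply split prime divisors $D_1=\Delta,D_2,\dots,D_r$ such that $M=\sum m_{D_i}D_i$ satisfies $\langle M,\Delta\rangle=0$.
\end{proposition}

\begin{proof}
Add to $\Effbar(\X)$ the linear span of $\Theta$ and the components of $\partial\X$. The resulting cone is polyhedral, hence closed. By Lemma~\ref{lem:det} it contains $\lambda/K-\Delta$ for every $K$, so it contains $-\Delta$. Thus $c\Theta+B-\Delta$ is pseudo-effective for some $c\in\RR$ and some $B$ supported on $\partial\X$. Its divisorial Zariski decomposition gives
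\begin{equation}\label{eq:Z}
c\Theta+B\equiv P+F,
\end{equation}
where $P$ is movable and $F$ is an effective $\RR$-divisor containing $\Delta$.

Pair~\eqref{eq:Z} with $\Theta$. By Corollary~\ref{cor:pair}(2) and (3), the class $P$ and all components of $F$ lie in $\Theta^\perp$. In particular no component of $F$ has rank $2g$. General members of two linear systems without fixed components meet properly, so $\langle P,P\rangle\geq0$ by Corollary~\ref{cor:pair}(1). The pairing is negative semidefinite on $\Theta^\perp$, so $P$ is orthogonal to all of $\Theta^\perp$. By~\eqref{eq:Z}, so is $F$.

Join two distinct components of $F$ when their pairing is positive, and let $D_1=\Delta,\dots,D_r$ be those connected to $\Delta$. Suppose that $D_i$ is simply split and joined to $D_j$. Some component $W$ of $D_i\cap D_j$ has $\Sigma\cdot W>0$, and so is simply split. Then $D_j$ is simply split by Lemma~\ref{lem:prop}. Hence all the $D_i$ are simply split.

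Let $f_i>0$ be the coefficient of $D_i$ in $F$. The other components of $F$ are orthogonal to the $D_i$, and $M\in\Theta^\perp$. Therefore
$$0=\langle M,F\rangle=\sum_if_i\langle M,D_i\rangle.$$
Every term is non-positive by Lemma~\ref{lem:normal}, so every term vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The subvariety $V$ is simply split, so $N=\dim V+2\geq2g+1$ and $\Delta$ is simply split. If the cone were polyhedral, Proposition~\ref{prop:fibre} would contradict the strict inequality in Lemma~\ref{lem:normal}.
\end{proof}

\section{On the effective cone of $\Hb_{d,g}$}\label{sec:eff}

\subsection{Polyhedrality}
By $\Hb_{d,g}$ we mean the normalised space of simply branched admissible covers, with unordered branch points. It is the coarse space of a smooth proper Deligne--Mumford stack carrying a universal admissible cover $f:C\to R$, in which the nodes of $R$ can be smoothed independently~\cite{ACV}. It is irreducible, and projective since it is finite over $\Mb_{0,k}/S_k$. Put $h=g-1$, and let $s$ be the section given on smooth covers by the degree zero line bundle
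$$\mathcal L=\omega_C^{d}\otimes f^*\omega_R^{h}.$$
On a curve of compact type, $s$ is computed component by component. One restricts $\mathcal L$ to the component and twists at each node by the degree of $\mathcal L$ on the subcurve attached there.

\begin{proof}[Proof of Theorem~\ref{thm:Hurwitz}]
The case $d=2$ is~\cite{KM}. Let $d\geq3$, and suppose first that $(d,g)\neq(3,4)$.

Let $\Delta'$ be the following boundary divisor. The base is $R_1\cup R_2$, with $4$ and $k-4$ branch points, and the cover is unramified over the node. Over $R_1$ lie an elliptic double cover $E$ and $d-2$ trivial sheets. Over $R_2$ lie a cover $C'$ of genus $h$ and degree $d-1$ and one trivial sheet. Let $q+\bar q$ and $\Lambda$ be the fibres of $E$ and $C'$ over the node. The point $q$ is glued to a point $p$ of $\Lambda$, and all other points of these fibres are glued to trivial sheets.

The bundle $\mathcal L$ has degree $-d-h$ on each trivial sheet. It restricts to $(d-h)(q+\bar q)$ on $E$ and to $dK_{C'}+(d-h)\Lambda$ on $C'$. The components of $s$ are therefore
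\begin{equation}\label{eq:s}
s_E=2h(q-\bar q),\qquad s'=dK_{C'}-2h\Lambda+2(d-h)p.
\end{equation}
In particular $s_E$ is not identically zero on $\Delta'$.

Let $V\subset\Delta'$ be the locus where three of the four branch points on $R_1$ move to a new component of the base. Over this component lies an elliptic tail, attached at a ramification point. Smoothing the other node of the base gives a boundary divisor $\Delta\supset V$. Along $\Delta$, the restriction of $\mathcal L$ to the tail is a multiple of the attaching point, so $s_E=0$. This verifies hypotheses (1) and (2) of Theorem~\ref{thm:criterion}.

On $V$ the elliptic tail varies freely and independently of $(C',\Lambda,p)$. For hypothesis (3) we must therefore show that the genus $h$ family $(C',s')$ has rank $2h$. If $d=3$, then $\Lambda=p+\bar p$ and $K_{C'}=(h-1)\Lambda$, so
$$s'=(h-3)(\bar p-p).$$
As $h\neq3$, Lemma~\ref{lem:hyp} applies. If $d\geq4$, degenerate $C'$ to a double cover of genus $h$ with rational tails at points $x_1,\dots,x_{d-3}$, each tail supplying one further sheet. Then $\Lambda$ tends to $g^1_2+\sum x_i$. Letting $p,x_2,\dots,x_{d-3}$ tend to one ramification point, $s'$ tends to $h(\bar x_1-x_1)$. The rank does not increase under specialisation, so it is again $2h$ by Lemma~\ref{lem:hyp}. Theorem~\ref{thm:criterion} now applies.

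For $(d,g)=(3,4)$ the section $s'$ in~\eqref{eq:s} vanishes, and we use the other inequality of Lemma~\ref{lem:normal}. Here $N=9$. Let $\Delta$ be the divisor where an elliptic tail $(E,q)$ is attached at a ramification point $p$ of a genus three triple cover $C'$ with pencil $\Lambda$. As before $s_E=0$, and now $s'=3K_{C'}-6\Lambda+6p$. Specialise $C'$ to a hyperelliptic curve, with $\Lambda=g^1_2+x$ and $p$ a Weierstrass point. Then $s'=3(\bar x-x)$, so $\Delta$ is simply split by Lemma~\ref{lem:hyp}. By Proposition~\ref{prop:fibre} and Lemma~\ref{lem:normal}, it suffices to prove $\Sigma\cdot Q_\Delta>0$.

If $t$ is the smoothing parameter of the node, then $\tau_{1i}=c\,t\,\omega_1(q)\omega_i(p)+O(t^2)$, where $c\neq0$ and the $\omega_i$ are the normalised differentials~\cite[Chapter III]{Fay}. So the quotient~\eqref{eq:normal} is generically the evaluation map
$$\EE_1\otimes\EE'\longrightarrow\psi_q\otimes\psi_p$$
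to the product of the cotangent lines, pulled back from $\Mb_{1,1}\times\Mb_{3,1}$. This map is surjective at any stable curve of compact type with no rational component.

That condition holds at the generic point of each divisor of $\Delta$ that meets $U$. Indeed, there $C'$ covers a base with at most two components. At most one irrational component lies over each of them. If there are two, each has degree at least two out of three, so they meet. Hence the stable model of $(C',p)$ has no rational component. It follows that $Q_\Delta$ is the pushforward of $\psi_q+\psi_p$ from the normalisation of $\Delta$, up to cycles in $\partial\X$.

A smooth plane quartic has only finitely many pencils of degree three ramified at a given point. So $\Delta$ is generically finite over $\Mb_{1,1}\times\Mb_{3,1}$, and both have dimension eight. The cotangent classes are big on these two spaces~\cite[Theorem 0.4]{Kee}, so $\psi_q+\psi_p$ is big on $\Delta$. By Proposition~\ref{prop:pos}, for some $\epsilon>0$,
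\[
\Sigma\cdot Q_\Delta\geq\epsilon\,\Sigma\cdot A\cdot\Delta>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
On the stack $[\Mb_{g,n}/S_n]$ take $s=nK_C-2h\sum p_i$. Let $\Delta$ be the divisor of curves with an unmarked elliptic tail. Along it $s_E=0$. Let $\Delta'$ be the divisor where an elliptic curve $(E,q)$ carrying one marked point $p_n$ is attached to a genus $h$ curve $(C',p)$. Along $\Delta'$,
$$s_E=2h(q-p_n),\qquad s'=nK_{C'}-2h\sum_{i<n}p_i+2(n-h)p.$$
Let $V\subset\Delta\cap\Delta'$ be the locus where $p_n$ lies on a rational bridge between $E$ and $C'$. Specialise $C'$ to a double cover of $\PP^1$, and $p,p_2,\dots,p_{n-1}$ to one ramification point. Then $s'=h(\bar p_1-p_1)$, so $V$ has rank $2h+1$ by Lemma~\ref{lem:hyp}. Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:MDS}]
The pseudo-effective cone of a Mori Dream Space is polyhedral~\cite[Proposition 1.11]{HK}.
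\end{proof}

\subsection{A determinantal divisor in genus four}
Outside the Petri divisor $\mathcal{GP}$, a smooth curve of genus four is embedded in $\PP^1\times\PP^1$ by its two pencils of degree three. It is cut out by a form $F$ of bidegree $(3,3)$. We consider the divisor where the $4\times4$ matrix of coefficients of $F$ is singular.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The classes of $\mathcal{GP}$ and the boundary divisors $\Delta_0,\Delta_1,\Delta_2$ form a basis of $N^1(\Mb_4)_\RR$, and each is extremal. Indeed $\mathcal{GP}$, $\Delta_1$ and $\Delta_2$ are exceptional for the birational contraction to the GIT quotient of $(3,3)$-curves~\cite{Fed}. Moving one branch of the node covers $\Delta_0$ by curves that meet it negatively. It therefore suffices to find an effective divisor with a negative coordinate in this basis.

The discriminant of $(3,3)$-forms has degree $34$, so
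$$\rho=(\det F)^{17}/(\operatorname{disc}F)^2$$
is a rational function on $\Mb_4$, regular on $\mathcal M_4\setminus\mathcal{GP}$. We claim that it vanishes along $\Delta_2$. For general constants $a_i$ and general cubics $c_2,c_3$, put
$$F_t=t^4a_4y^2+t^5a_5y+t^6a_6+x(y^3+t^2a_2y+t^3a_3)+x^2c_2(y)+x^3c_3(y).$$
The curve $F_0=0$ is the union of the line $x=0$ and a smooth genus two curve $C_1$, meeting only at the origin $p$. The pair $(C_1,p)$ is general, since $|3p|\times|K_{C_1}|$ embeds a general pointed curve in this form. Substituting $x=t^3X$, $y=tY$ and dividing by $t^6$ gives in the limit
$$c_2(0)X^2+X(Y^3+a_2Y+a_3)+a_4Y^2+a_5Y+a_6=0.$$
This is a general genus two curve, attached to $C_1$ and to the line at a general pair of conjugate points. The stable limit is therefore a general point of $\Delta_2$.

One row of the coefficient matrix is divisible by $t^4$, so $\operatorname{ord}_t\det F_t\geq4$. For $F$ near $F_0$, the projection to the $y$-line has six ramification points near the origin, counted with multiplicity. Their images are the roots of a Weierstrass polynomial, which has a multiple root whenever the curve is singular. So $\operatorname{disc}F$ locally divides the discriminant of this polynomial. For $F_t$ the roots are $tY_i+O(t^2)$ with the $Y_i$ distinct, giving $\operatorname{ord}_t\operatorname{disc}F_t\leq30$. Hence $\operatorname{ord}_t\rho\geq68-60>0$, which proves the claim.

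Thus $\operatorname{div}\rho=D+e\Delta_2+D'$, where $D$ is effective, $e>0$, and $D'$ is a combination of $\mathcal{GP}$, $\Delta_0$ and $\Delta_1$. The $\Delta_2$-coordinate of the class of $D$ is $-e$.
\end{proof}

\end{document}
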